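# An Optimal Limit on the Impurity Tolerance of Strong-Coupling d-Wave Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how far inelastic scattering can protect a d-wave superconductor from non-magnetic impurities. We consider the Fermi-surface-restricted Eliashberg equations with arbitrary momentum- and frequency-dependent charge and spin interactions, and mass renormalization at most $\lambda$. For an impurity scattering rate $\Gamma$, we prove that
$$\ln\frac{T_{c0}}{T_c}\ge\psi\Big(\frac12+\lambda+\frac{\Gamma}{2\pi T_c}\Big)-\psi\Big(\frac12+\lambda\Big).$$
The bound is optimal for every $\lambda$ and at every point of the curve. The usual strong-coupling scaling law can therefore underestimate the critical resistivity by a factor of 3.7 at $\lambda=1$, but never by more than 7.13. The bound gives irradiation experiments a test that does not depend on the boson spectrum.

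---

Electron irradiation lowers the critical temperature $T_c$ of the cuprates more slowly than expected for d-wave pairing [1]. The decrease stays nearly linear in the residual resistivity until superconductivity is lost [2]. The usual standard of comparison is the Abrikosov-Gor'kov (AG) law [3] in the strong-coupling form of Radtke, Levin, Schüttler, and Norman [4]:
$$\ln\frac{T_{c0}}{T_c}=\psi\Big(\frac12+\frac{\Gamma}{2\pi(1+\lambda)T_c}\Big)-\psi\Big(\frac12\Big).\tag{1}$$
Here $\psi$ is the digamma function, $T_{c0}$ is the clean critical temperature, $\Gamma=1/2\tau$ is the bare impurity rate, and $\hbar=k_B=1$. Equation (1) is approximate. It was checked numerically in two spin-fluctuation models, with an estimated error of about 20%.

Two kinds of explanation have been offered for the discrepancy. The first changes the physical model, through extended scatterers [5], an inhomogeneous order parameter [6], or pairing fluctuations [7]. The second keeps the model and appeals to strong coupling. Millis, Sachdev, and Varma [8] showed that low-frequency bosons break d-wave pairs. Vorontsov *et al.* [9] found a critical rate about four times the weak-coupling value in a spin-fluctuation model. Calculations for particular spectra cannot tell us how much protection some other spectrum might give.

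In this paper we replace Eq. (1) by the exact upper envelope of all Eliashberg curves $T_c(\Gamma)$ at given $\lambda$. Other authors have obtained rigorous bounds on $T_c$ for clean, isotropic s-wave superconductors [10,11]. The comparison principle of Ref. [11] relies on a positive, decreasing eigenvector, which a general sign-changing interaction does not have, so we use a virial identity instead. We take the pair-breaking eigenvalue from Bergmann and Rainer [12], and the mechanism behind our extremal example from Ref. [8]. Our reduction to single boson frequencies is an operator analogue of a convexity argument in Ref. [11]. We know of no earlier bound of the present kind.

Let $\langle\cdots\rangle_k$ be the normalized average over a Fermi surface with any number of sheets. Charge and spin fluctuations have spectral weights $P_{c,s}(k,k',\Omega)=2\alpha^2F_{c,s}/\Omega\ge0$. These are symmetric in $k,k'$ and invariant under the point group. We assume only that $\int(1+\Omega)(P_c+P_s)\,d\Omega$ is bounded, and we allow sharp modes. Define
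$$\lambda_\pm(k,k',\omega)=\int d\Omega\,(P_c\pm P_s)\frac{\Omega^2}{\Omega^2+\omega^2},\qquad \lambda(k)=\langle\lambda_+(k,k',0)\rangle_{k'}\le\lambda .$$
With $\omega_n=(2n+1)\pi T$, the linearized equations [13] are
$$\begin{aligned}\tilde\omega_n(k)&=\omega_n+\Gamma\,{\rm sgn}\,\omega_n+\pi T\sum_m\langle\lambda_+(k,k',\omega_n-\omega_m)\rangle_{k'}\,{\rm sgn}\,\omega_m,\\ \phi_n(k)&=\pi T\sum_m\Big\langle\lambda_-(k,k',\omega_n-\omega_m)\frac{\phi_m(k')}{|\tilde\omega_m(k')|}\Big\rangle_{k'}.\end{aligned}\tag{2}$$
We take $\phi$ to be square summable, even in frequency, and in the d-wave sector. Any other non-trivial symmetry sector would do equally well. Structureless impurities and an isotropic Coulomb pseudopotential then drop out of the second equation. The critical temperature is the highest $T$ at which a nonzero solution exists.

Our main result is that whenever $T_c>0$,
$$\boxed{\;\ln\frac{T_{c0}}{T_c}\ \ge\ \psi\Big(\frac12+\lambda+\frac{\Gamma}{2\pi T_c}\Big)-\psi\Big(\frac12+\lambda\Big).\;}\tag{3}$$
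For every $\lambda>0$, each point of the limiting curve is approached by interactions with $\lambda(k)\equiv\lambda$. The curve becomes the AG law as $\lambda\to0$ and a straight line as $\lambda\to\infty$. We also obtain
$$\Gamma<2\pi e^{\psi(1/2+\lambda)}\,T_{c0},\qquad \Gamma\le2\pi\big(\lambda+\tfrac29\big)(T_{c0}-T_c).\tag{4}$$
The first bound follows from Eq. (3) and $\psi(\frac12+z)>\ln z$, and it is optimal. Its coefficient is 6.52 at $\lambda=1$ and 12.7 at $\lambda=2$, whereas Eq. (1) gives 1.76 and 2.65.

Call the interaction *attractive* if $P_c-P_s$ is a positive semidefinite kernel on the d-wave sector at each $\Omega$. The usual separable d-wave models are of this kind. For attractive interactions we prove the stronger bound
$$\Gamma\le\pi\big(\lambda+\tfrac12\big)(T_{c0}-T_c),\tag{5}$$
in which $\lambda+\frac12$ cannot be replaced by anything smaller than $\lambda$.

To connect with experiment, suppose that $\lambda(k)$ is uniform. As in Ref. [4], the renormalized rate $1/\tau^*=2\Gamma/(1+\lambda)$ equals $\omega_{pl}^{*2}\rho_0/4\pi$, where $\rho_0$ is the residual resistivity and $\omega_{pl}^*$ is the renormalized plasma frequency. Equations (4) and (5) give
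$$\frac1{\tau^*}\le4\pi\,(T_{c0}-T_c)\ \ \text{(general)},\qquad \frac1{\tau^*}\le2\pi\,(T_{c0}-T_c)\ \ \text{(attractive)}.\tag{6}$$
No coupling constant appears, and both numerical coefficients are the best possible.

We now prove these statements. The first step is to write Eq. (2) as an eigenvalue problem. Put $f_n=\phi_n/|\tilde\omega_n|$ for $n\ge0$, with $f_{-n-1}=f_n$. For a boson of frequency $\Omega$, define
$$s=\Big(\frac{\Omega}{2\pi T}\Big)^2,\quad L_m=\frac{s}{s+m^2},\quad \nu_n=n+\tfrac12,\quad \Sigma_n=\tfrac12+\sum_{m=1}^nL_m,\quad K=\tfrac12+\sum_{m\ge1}L_mC_m .$$
Here $(C_mf)_n=\frac12(f_{n+m}+f_{n-m})$, and we write $C=C_1$. The operators $\nu$ and $\Sigma$ are diagonal. All vectors are real, and $(\cdot,\cdot)$ is the inner product, which includes the $k$ average where appropriate.

Let $A_+(\Omega)$ be multiplication by $\langle P_c+P_s\rangle_{k'}$, and let $A_-(\Omega)$ have kernel $P_c-P_s$. For $g=\pm1$, the operators $E_g=\frac12(A_++gA_-)$ are positive, because $2|f(k)f(k')|\le f(k)^2+f(k')^2$. Equation (2) becomes $Mf=-(\Gamma/2\pi T)f$, where
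$$M=\nu+\sum_g\int d\Omega\,E_g\otimes(\Sigma-gK),\qquad\sum_g\int d\Omega\,E_g=\lambda.\tag{7}$$
To obtain the second equality, we have added the deficit $\lambda-\lambda(k)$ to $E_{+1}$ at $\Omega=0$. This leaves $M$ unchanged, since $\Sigma=K=\frac12$ there.

Let $-\gamma(T)$ be the bottom of the spectrum of $M$. Then $\gamma(T_c)\ge\Gamma/2\pi T_c$. Since $\gamma<0$ at high temperature, $T_{c0}$ is the highest zero of $\gamma$.

Our assumptions make $M-\nu$ bounded and continuously differentiable in norm, so $\gamma$ is locally Lipschitz. They also make the $K$ term of $M$, multiplied by $\nu^{-1}$, Hilbert-Schmidt. By Weyl's theorem, whenever $\gamma\ge0$ there is a normalized eigenvector $f$ with $\|\nu f\|<\infty$. With a dot denoting $d/d\ln T$, we have $-\dot\gamma=(f,\dot Mf)$ at almost every such $T$. We will show that
$$-\dot\gamma\le\frac1{\psi'(x)},\qquad x=\tfrac12+y,\quad y=\lambda+\gamma.\tag{8}$$
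Integrating from $T_c$ to the next zero of $\gamma$ gives Eq. (3). This argument does not assume that $\gamma$ is monotonic.

The second step is a virial identity. In the representation $\hat f(\theta)=\sum_{n\ge0}f_n\cos\nu_n\theta$, with $0\le\theta\le\pi$, the operator $C_m$ multiplies by $\cos m\theta$. The operator $K$ multiplies by
$$V(\theta)=\frac{\beta\cosh[\beta(1-\theta/\pi)]}{2\sinh\beta},\qquad\beta=\pi\sqrt s .$$
In place of the dilation operator, we use
$$(Df)_n=\nu_{n+1}f_{n+1}-\nu_{n-1}f_{n-1},\qquad\text{that is,}\qquad D=-2\sin\theta\,\partial_\theta .$$
For a diagonal operator $X$, summation by parts gives
$$(Df,Xf)=\tfrac12X_0f_0^2+\sum_{n\ge1}(\nu_nX_{n-1}-\nu_{n-1}X_n)f_{n-1}f_n .$$
In particular, $(Df,\nu f)=f_0^2/4$ and $(Df,f)=(f,Cf)$. Integration by parts shows that $(Df,C_mf)$ is the expectation value of $(\sin\theta\cos m\theta)'$. Adding $(Df,(M+\gamma)f)=0$ to $(f,\dot Mf)$, we obtain
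$$-\dot\gamma=\tfrac14\langle f_0^2\rangle_k+\gamma(f,Cf)+\sum_g\int d\Omega\,\big(f,E_g\otimes(S-gU)f\big).\tag{9}$$
The new operators are
$$(f,Sf)=\tfrac14f_0^2+\sum_{n\ge1}\big(J_nf_{n-1}f_n+\dot\Sigma_nf_n^2\big),\qquad U=\sum_{m\ge1}u_mC_m,$$
with coefficients
$$J_n=\Sigma_{n-1}-\nu_{n-1}L_n,\qquad u_m=\tfrac m2(L_{m-1}-L_{m+1})-2L_m(1-L_m).$$

The third step makes the identity tight on the AG eigenvector $w_n=x/(n+x)$. Define $\kappa=1/\psi'(x)-y$, which is positive by Eq. (17) below. Consider the quadratic form
$$q(f)=\tfrac14f_0^2+y(f,Cf)-(y+\kappa)\|f\|^2 .$$
Since $(w,Cw)=x+\frac12$ and $\|w\|^2=x^2\psi'(x)$, we have $q(w)=0$. The matrix of $q$ maps $w$ to the vector $v$ with components
$$v_0=\frac14-\frac{y}{2(x+1)}-\kappa,\qquad v_n=-w_na_n,\quad a_n=\kappa-\frac{y}{(n+x)^2-1}\quad(n\ge1).$$
Put $r_n=2v_n/(n+x)$. Then $q(w)=0$ says that $\sum_nr_n=0$. Also, $q\le0$ on vectors whose zeroth component vanishes. Applying this to $f-f_0w$ gives
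$$Q_0(f)\equiv q(f)-f_0\,\big(r,(\nu+y)f\big)\le0.\tag{10}$$

Now subtract $(f_0r,(M+\gamma)f)=0$ from Eq. (9). By Eq. (7), $-\dot\gamma-(y+\kappa)$ is then an average, with the positive weights $E_g/\lambda$, of the forms
$$Q=\tfrac14f_0^2+\big(f,[\gamma C+\lambda(S-gU)-y-\kappa]f\big)-f_0\big(r,[\nu+\gamma+\lambda(\Sigma-gK)]f\big).$$
A tensor product of a positive operator with a negative one is negative. It therefore suffices to prove $Q\le0$ for each $s$ and $g$, and the momentum dependence plays no further role. We need two estimates, which are verified below.

Estimate A concerns the boson. For each $s$ and $g$ that occurs, there is an $\eta\in(0,1]$ such that
$$S-gU\le(1-\eta)C+\eta\zeta,\qquad\Sigma-gK=1-\eta+\eta(\Sigma'+K').\tag{11}$$
Here $\Sigma'$ is diagonal, with $\Sigma'_0=\frac12$ and $0\le\Sigma'_n\le\nu_n$, and $K'$ is symmetric with $\|K'r\|\le c\|\nu r\|$. The pair $(\zeta,c)$ is either $(0.46,\pi/4)$ or $(0.405,1)$. In addition, $S\le\frac12$ and $S-U\le0.46$.

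Estimate B concerns the vector $r$. Write $N^2=\sum_{n\ge1}\nu_n^2r_n^2$. For all $x\ge\frac12$,
$$\|\nu r\|\le0.24,\qquad B\equiv\kappa+0.35y-\frac14+\frac{1+y}{x}v_0\ \ge\ \frac{(1+y)^2N^2}{4(\kappa+4y/9)}.\tag{12}$$

With $t=\lambda\eta/y\in[0,1]$, Eq. (11) gives $Q\le(1-t)Q_0+tQ_1$, where
$$Q_1=\tfrac14f_0^2-[\kappa+(1-\zeta)y]\|f\|^2-f_0\big(r,[\nu+y\Sigma'+yK']f\big).$$
Let $f_\perp$ be the part of $f$ with $n\ge1$, so that $|f_0|\,\|f\|\le f_0^2+\frac12\|f_\perp\|^2$. Both pairs $(\zeta,c)$ satisfy $\zeta+0.24c\le0.65$ and $\zeta+0.12c\le5/9$. Hence, by Eq. (12),
$$Q_1\le-Bf_0^2+(1+y)N|f_0|\,\|f_\perp\|-\big(\kappa+\tfrac49y\big)\|f_\perp\|^2\le0 .$$
Together with Eq. (10), this proves Eq. (8), and so Eq. (3).

The linear bounds follow quickly. Equation (17) gives $\kappa\le\frac29$, so $T(\gamma+\lambda+\frac29)$ is non-decreasing while $\gamma\ge0$. This is the second bound in Eq. (4). For an attractive interaction, $A_-\ge0$ and
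$$A_+\otimes S-A_-\otimes U=(A_+-A_-)\otimes S+A_-\otimes(S-U)\le\tfrac12A_+ .$$
Equation (9) then gives $-\dot\gamma\le\gamma+\frac14+\frac\lambda2$, which integrates to Eq. (5).

We next verify Estimate A. We take $s>0$, since the case $s=0$, $g=1$ follows by continuity. The tool is Schur's test: if $\tilde X_{nn}\ge X_{nn}$ and $\tilde X_{nm}\ge|X_{nm}|$ for $n\ne m$, with both matrices symmetric, then $X\le\sup_n\sum_m\tilde X_{nm}p_m/p_n$ for any positive weights $p_n$.

The off-diagonal entries $J_n/2$ of $S$ increase with $n$, because $J_1=\frac12(1-L_1)$ and $J_{n+1}-J_n=\nu_n(L_n-L_{n+1})$. The row sums of $S$ are
$$\sigma_0=\tfrac12-\tfrac14L_1,\qquad\sigma_n=\sum_{m=1}^nu_m+\tfrac14(L_n-L_{n+1})\quad(n\ge1).$$
Each $C_m$ has non-negative entries and unit row sums. With $\mu=m^2-\frac12$, we have
$$u_m=\frac{4m^2s(\mu-s)}{(s+m^2)^2[(s+m^2)^2+2(s-\mu)]},\qquad \sum_mu_m=V(0)+\dot V(0)=\frac{\beta^2}{2\sinh^2\beta}\le\frac1{2(1+s)^3}.\tag{13}$$
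The last inequality follows from $\sinh\beta/\beta=\prod_m(1+s/m^2)$. As $m$ grows, $u_m$ changes sign at most once, from negative to positive. Its partial sums therefore do not exceed the total, which is at most $J_1$. Schur's test with equal weights gives
$$S\le J_1C+\tfrac14L_1\le\tfrac12.\tag{14}$$

We also need bounds on the individual $u_m$ with $m\ge2$. If $s\ge\mu$, Eq. (13) gives $|u_m|\le1/4m^2$. If $s\le\mu$, we use $m^2/(s+m^2)^2\le\mu/(s+\mu)^2$ and note that the square bracket is at least $(s+\mu)^2(1-1/\mu)$. The function $4z(1-z)/(1+z)^4$ has its maximum on $[0,1]$ at $z=(5-\sqrt{17})/4$, where it is below 0.31. Thus $u_m\le0.31/(\mu-1)$. It follows that
$$|u_m|\le b_m\equiv\frac{0.31}{m^2-9/4}\quad(m\ge3),\qquad\sum_{m\ge3}b_m<0.14 .$$

For the first two coefficients, put $d=(s+1)^2(s+4)$. Then
$$u_1=\frac{2(1-2s)}{d},\qquad j\equiv J_1-u_1=\frac{s(s+13)}{2d},\qquad u_2=\frac{8s(7-2s)}{(s+1)(s+4)^2(s+9)} .$$
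The bounds $u_1\ge-\frac18$, $j\le\frac38$, and $u_2\le0.09$ amount to the positivity of
$$s^3+6s^2-23s+20,\qquad3s^3+14s^2-25s+12,\qquad9s^4+162s^3+2545s^2-3512s+1296 .$$
In the first polynomial, use $s^3\ge3s^2-9s/4$. In the other two, discard the terms above second order. Each resulting quadratic has a negative discriminant.

Clearing denominators also shows that $j\ge u_2$. Let $u_2^-=\max(-u_2,0)$. This is nonzero only for $s>7/2$, where $j\le\frac15$ and $u_2^-\le\frac1{16}$. So, for all $s$,
$$|u_2|\le b_2\equiv0.09,\qquad j+\tfrac{13}5u_2^-\le\tfrac38 .$$

To bound $S-U$, take $\tilde X=S-u_1C+\sum_{m\ge2}|u_m|C_m$, with the $(0,1)$ and $(1,0)$ entries replaced by their true value $\frac12(j-u_2)$. Take $p_0=9/4$ and $p_n=1$ otherwise. Using $L_n-L_{n+1}\le1/(2n+1)$, we find that the weighted row sums are at most
$$\begin{aligned}n=0:&\quad\tfrac14-\tfrac12u_1+\tfrac49\big(\tfrac12j+u_2^-+0.14\big)<0.46,\\ n=1:&\quad\tfrac1{12}+\tfrac58\big(j+\tfrac{13}5u_2^-\big)+0.14<0.46,\\ n\ge2:&\quad\sum_{m\ge2}b_m+\sum_{m=2}^nb_m+\frac1{8n+4}+\tfrac58(b_n+b_{n+1})\le2\sum_{m\ge2}b_m<0.46 .\end{aligned}\tag{15}$$
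In the last line, the two final terms on the left are together less than $\sum_{m>n}b_m$. For $n=2$ this reads $0.135<0.139$, and for $n\ge3$ it follows from $\sum_{m>n}b_m\ge0.31/\nu_n$. Hence $S-U\le0.46$.

For $s\ge1$ we have $u_1\le0$. We also have $u_1+u_2\le0$, which is equivalent to $10s^3+5s^2+31s\ge36$. The same $\tilde X$ then dominates $S+U$, so $S+U\le0.46$ as well.

Thus, when $g=1$ or $s\ge1$, we take $\eta=1$, $\Sigma'=\Sigma$, and $K'=-gK$. It remains to bound $K'r$. Since $\hat r$ vanishes at both $0$ and $\pi$, the Cauchy-Schwarz inequality gives $\hat r^2\le G\int_0^\pi\hat r'^2\,d\theta$, where $G=\theta(\pi-\theta)/\pi$. Any multiplication operator $X(\theta)$ therefore obeys $\|Xr\|^2\le\|\nu r\|^2\int_0^\pi X^2G\,d\theta$. Direct integration gives
$$\int_0^\pi V^2G\,d\theta=\frac{\pi^2}{16}\left[1-\frac{\sinh(2\beta)/2\beta-1-\beta^2/3}{\sinh^2\beta}\right]\le\frac{\pi^2}{16},\tag{16}$$
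so that $c=\pi/4$.

The remaining case is $g=-1$ with $s<1$. Choose
$$\eta=1-J_1-u_1=\frac{s(2s^2+11s+21)}{2d}<1,$$
for which $L_1/\eta\le10/17$. All $u_m$ with $m\ge2$ are now positive, and by Eq. (13) their sum is at most $13s/4d$. Equation (14) then gives the first part of Eq. (11), because
$$\frac1\eta\Big(\frac{L_1}4+\frac{13s}{4d}\Big)=\frac{s^2+5s+17}{4s^2+22s+42}\le\frac{17}{42}<0.405 .$$
Take $\Sigma'=\frac12+(\Sigma-\frac12)/\eta$ and $K'=\frac12+(K-\frac12)/\eta$. Then $\Sigma'_n\le\nu_n$, because $L_m\le\eta$. We have $G\le\pi/4$, $\int G\cos m\theta\,d\theta\le0$ for $m\ge1$, and $L_m/L_1\le2/(1+m^2)$. Therefore
$$\int_0^\pi K'^2G\,d\theta\le\frac{\pi^2}{24}+\frac{\pi^2}8\Big(\frac{10}{17}\Big)^2\sum_{m\ge1}\frac4{(1+m^2)^2}<1,$$
since the sum is below 1.25. This completes Estimate A.

To verify Estimate B, we first show that
$$\tfrac1{12}\le x\kappa\le\tfrac19\qquad(x\ge\tfrac12).\tag{17}$$
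For $F(x)=(y+\alpha/x)^{-1}$, the quantity $F(x)-F(x+1)-x^{-2}$ has the sign of
$$(\tfrac14-3\alpha)x^2+(\tfrac14-\alpha)x-\alpha(\alpha+\tfrac12).$$
This is positive for $\alpha=1/12$ and negative for $\alpha=1/9$. Summing over $x,x+1,\dots$ gives Eq. (17). Note also that $r_n=-2xa_n/(n+x)^2$ for $n\ge1$.

Suppose first that $x\ge1$. Equation (17) gives $r_n\ge-2/[9(n+1)^2]$ for $n\ge1$. In the other direction,
$$r_1\le\frac{11x-8}{6(x+1)^2(x+2)}\le\frac1{15},$$
because $2x^3+8x^2-45x+44$ has a positive minimum, near $x=1.71$. For $n\ge2$, put $z=x/(n+x)$. Then
$$r_n\le\frac2{n^2}(1-z)^2\Big(z^2-\frac1{12}\Big)\le\frac{0.09}{n^2}\le\frac2{9(n+1)^2},$$
the maximum being at $z=(3+\sqrt{15})/12$. Consequently,
$$N^2\le0.01+\frac4{81}\sum_{n\ge2}\frac{\nu_n^2}{(n+1)^4}<0.026 .$$
Since $4y\kappa\ge1/6$ and $y\ge1/2$, the right side of the second inequality in Eq. (12) is at most $\frac{81}{22}(0.026)y<0.1y$. On the other hand, inserting $v_0$ and using $\kappa\le1/9x$ gives
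$$B-0.1y\ge\frac{1+5h+27h^2+45h^3+18h^4}{72x^2(x+1)}>0,\qquad h=x-1 .$$

Suppose next that $\frac12\le x\le1$. From $\psi'(x)\le x^{-2}+(x+\frac12)^{-1}$ we get
$$\kappa\ge\frac1{4x^2+4x+2}\ge\frac1{10x}.$$
It follows that $0\le a_n\le\kappa$ for $n\ge2$, and that $1\ge a_1/\kappa\ge(7-9x)/(x+2)\ge-\frac23$. The relation $q(w)=0$ reads $v_0=\sum_{n\ge1}w_n^2a_n$, so
$$\frac{N^2}{4\kappa}\le\sum_{n\ge1}\frac{w_n^2a_n^2}{\kappa}\le v_0-yH,\qquad H=\frac{x(7-9x)}{(x+1)^2(x+2)^2}.$$
Equation (17) gives $(1+y)^2\kappa\le\kappa+4y/9$, so it suffices to show that $B\ge v_0-yH$. We have
$$B-v_0=y\Big[0.35-\frac1{2(x+1)}-\frac{v_0}x\Big]\ge y\Big[0.35-\frac{2x^2+6x+3}{4(x+1)(2x^2+2x+1)}\Big].$$
Add $H$ to the last bracket and multiply by $20(x+1)^2(x+2)^2(2x^2+2x+1)$. The result is
$$x^3(14x^3+88x^2-167x+67)+(60x^2+40x-32).$$
The cubic in parentheses is at least $\frac74+67-167^2/352>-12$, and the quadratic is at least $12x^2$. The expression is therefore positive on this interval.

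In both ranges of $x$, we have found $|r_n|\le2/(9\nu_n^2)$ for $n\ge1$. With $\sum_{n\ge1}\nu_n^{-2}=\pi^2/2-4$ and $\sum_nr_n=0$, this gives $\|\nu r\|^2\le0.0462+0.0108<0.24^2$. Estimate B is proved.

We now show that the bound cannot be improved. Divide a circular Fermi surface into quadrants centered on the antinodes. Let a static spin mode of weight $\lambda-\epsilon$ scatter uniformly within each quadrant. Let a spin mode of frequency $\Omega$ and weight $\epsilon$ scatter uniformly into the two neighboring quadrants. Then $\lambda(k)\equiv\lambda$. Only the d-wave function that is constant on each quadrant can pair, and on it
$$M=\nu+(\lambda-\epsilon)+\epsilon(\Sigma-K).$$
The trial vector $f_n=1/\nu_n$, cut off at large $n$, shows that $\gamma\to\infty$ as $T\to0$. Hence $T_{c0}>0$.

Use $y=\lambda-\epsilon+\gamma$ in this paragraph and the next. The eigenvalue equation is $(n+x+\epsilon\Sigma_n)f_n=\epsilon(Kf)_n$. Because $V$ is positive and decreasing with integral $\pi/2$, we have $2\sin(\theta/2)V\le\pi/2$. The first differences of $Kf$ therefore have norm at most $\pi/2$. Subtracting the $n=0$ equation and applying Hardy's inequality gives $\|f-f_0w\|=O(\epsilon)$. Subtracting neighboring equations gives $\sum n^2(f_n-f_{n-1})^2=O(1)$. Since
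$$(f,Sf)=\sum_n\sigma_nf_n^2-\tfrac12\sum_{n\ge1}J_n(f_n-f_{n-1})^2,$$
with $0\le J_n\le n$ and with $\sigma_n$ and $U$ bounded uniformly in $s$, we find $(f,(S-U)f)=O(1)$.

The static mode has $S+U=C$. Equation (9) and $q(w)=0$ now yield $-\dot\gamma=1/\psi'(x)+O(\epsilon)$, uniformly for bounded $\gamma\ge0$. Equality in Eq. (3) is thus approached as $\epsilon\to0$. Giving the static mode a small frequency $\Omega'$ changes $M$ by $O(\Omega'^2/T^2)$ in norm. Since $\gamma$ crosses zero with nonzero slope, the conclusion survives.

If the soft mode is made isotropic instead, the interaction is attractive. The same argument gives the curve of Eq. (3) with $\lambda$ replaced by $\lambda/2$, whose critical rate exceeds $\pi\lambda T_{c0}$. This proves the claim made after Eq. (5). Letting $\lambda\to\infty$ in the two examples shows that the coefficients in Eq. (6) are optimal.

With the bounds established, we apply them to a 90 K superconductor. We take $\omega_{pl}^*=1.1$ eV, the lower end of the range used in Ref. [4], so that 1 $\mu\Omega$ cm corresponds to $1/\tau^*=1.89$ K.

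| | Rate of decrease of $T_c$ (K per $\mu\Omega$ cm) | Critical $\rho_0$ ($\mu\Omega$ cm) |
|---|---|---|
| Scaling law, Eq. (1) | 0.74 initially | 84 |
| Any attractive interaction | at least 0.30 | at most 300 |
| Any interaction | at least 0.15 | at most 600 |

The rates in the last two rows bound $(T_{c0}-T_c)/\rho_0$ along the whole curve. For $\omega_{pl}^*=1.4$ eV, the resistivities are smaller by a factor of 0.62.

Several limits should be kept in mind. The results are theorems about Eq. (2), so they neglect vertex corrections and any dependence of the interaction on temperature or disorder. The parameter $\lambda$ bounds the mass renormalization at every point of the Fermi surface, which makes the bound weak when there are strong hot spots. The extremal spectra are artificial, and a realistic one may lie well inside the envelope. For attractive interactions we have found the optimal large-$\lambda$ coefficient, but not the exact envelope.

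Anisotropic Born scatterers with rate $W(k,k')$ are covered if $\Gamma$ is taken to be the lowest d-wave eigenvalue of $f\mapsto\langle W(k,k')[f(k)-f(k')]\rangle_{k'}$. The inequality $\gamma(T_c)\ge\Gamma/2\pi T_c$ still holds, and so do Eqs. (3)–(5). In that case, however, $\Gamma$ is no longer fixed by the resistivity.

Experimentally, Giapintzakis *et al.* [1] found a slope of $0.30\pm0.04$ K per $\mu\Omega$ cm in $\rm YBa_2Cu_3O_7$. If their resistivity change is taken as the planar $\rho_0$, this slope is compatible with the general bound, despite its disagreement with Eq. (1). It is incompatible with every attractive interaction having uniform $\lambda(k)$ and structureless impurities, once $\omega_{pl}^*$ exceeds about 1.2 eV. Measurements of $T_c$, $\rho_0$, and $\omega_{pl}^*$ on the same irradiated crystals would make this test quantitative. A violation of the general bound in Eq. (6) could not be repaired by any choice of boson spectrum or coupling strength.
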